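\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic Optimal Tracking:\\ Feedback Strategies versus Perfect Foresight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the tracking of a $d$-dimensional target under a quadratic deviation penalty and a convex trading cost. For an isotropic Brownian target we construct a feedback strategy which does as well, up to an arbitrarily small error, as an agent who knows the whole future but follows a target twice as volatile. This holds in every dimension and for every convex cost of at most quadratic growth. For proportional costs given by any norm, the strategy is thus within a factor $4^{2/3}<2.52$ of the optimum. It is computed in polynomial time from simulated paths. For an anisotropic target the factor depends only on a condition number. The same guarantee holds for general It\^o targets when costs are small.\\

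\noindent\textbf{Key words:} tracking problem, feedback strategies, transaction costs, prophet inequality, high dimension
\end{abstract}

\section{Introduction}

An agent holds a position $Y_t\in\R^d$ and wants it to stay near a target
\[
dX^\circ_t=b_t\,dt+\sqrt{a_t}\,dW_t,\qquad X^\circ_0=0 .
\]
The deviation $X=Y-X^\circ$ is penalized through a positive definite quadratic form. After a linear change of coordinates this form is $|x|^2$, and we work in these coordinates throughout. Moving the position is costly in one or more of the following ways.
\begin{itemize}
\item A \emph{regular control} moves $Y$ at speed $u$ and costs $Q(u)$ per unit time, with $Q$ convex.
\item A \emph{singular control} adds a finite variation process $Z$ and costs $\int P(dZ)$, with $P$ a norm.
\item An \emph{impulse control} adds jumps $\xi$, each costing a fixed fee plus $P(\xi)$.
\end{itemize}

Cai, Rosenbaum and Tankov showed that for small costs this problem is governed by the time-average control of Brownian motion. They derived a lower bound in \cite{CRT1} and evaluated feedback strategies in \cite{CRT2}. The purpose of \cite{CRT2} is to find implementable strategies that come close to the lower bound. This is achieved there when the Brownian problem has a closed-form solution: in dimension one, for quadratic costs, and for a pure fixed cost. With proportional costs and many assets, the Brownian problem is a free boundary problem in $\R^d$ which in general has no explicit solution \cite{PST}. In high dimension one uses heuristics or neural networks and assesses them numerically, case by case \cite{BS,AHS}.

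We give one construction that works for all convex costs of at most quadratic growth, with a guarantee that does not depend on the dimension. Let $I(a)$ be the optimal long-run cost of tracking a Brownian motion with covariance $a$. Let $\ell(a)$ be the same quantity for a \emph{prophet}, who sees the entire path in advance and so only has to solve a deterministic convex problem. Our main result is
\begin{equation}\label{main}
\ell(a)\ \le\ I(a)\ \le\ \ell\big(\varrho(a)\,a\big),\qquad
\varrho(a)=2+\sqrt\kappa+\frac1{\sqrt\kappa},
\end{equation}
where $\kappa$ is the ratio of the extreme eigenvalues of $a$. In the isotropic case $\varrho=4$: knowing the future is worth no more than halving the volatility. The upper bound comes from an explicit feedback strategy, which can be run in polynomial time. To our knowledge, no dimension-free guarantee was known for general norms, whether against the prophet or against the optimal adapted strategy.

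Section \ref{sec:main} treats regular and singular control, first for Brownian targets and then for It\^o targets with small costs. Section \ref{sec:ext} covers impulse control and dissipative linear systems. The theorems are proved in Section \ref{sec:proofs}.\\

\noindent\emph{Notation.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\preceq$ for the order on symmetric matrices and $\phi^*$ for the convex conjugate of $\phi$. As in \cite{CRT1}, $\liminf Z^\eps\ge_p Z$ means that $\mathbb P[Z^\eps>Z-\delta]\to1$ for all $\delta>0$. The relation $\limsup Z^\eps\le_pZ$ is defined symmetrically.

\section{Regular and singular control}\label{sec:main}

We begin with a Brownian target. Let $B=-X^\circ$ be a Brownian motion with positive definite covariance $a$, and let speed $u$ cost $C(u)$ per unit time.

\begin{asmp}\label{asmp}
The function $C:\R^d\to\R$ is convex, $C(0)=0$, and $0\le C(u)\le\Gamma(1+|u|^2)$ for some $\Gamma\ge1$.
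\end{asmp}

This includes norms, power costs with exponent in $(1,2]$, and their sums and inf-convolutions. The adapted value is
\[
I(a,C)=\inf_{u\ \text{adapted}}\ \limsup_{T\to\infty}\frac1T\,\E\int_0^T\big(|X_t|^2+C(u_t)\big)dt,\qquad X_t=B_t+\int_0^tu_s\,ds .
\]
For a path $\omega\in L^2([0,T];\R^d)$, the best cost in hindsight is
\[
m_T(\omega)=\inf_{y\in\R^d,\ u\in L^2}\int_0^T\Big(\Big|y+\omega_t+\int_0^tu_s\,ds\Big|^2+C(u_t)\Big)dt .
\]
The prophet's value is
\[
\ell(a,C)=\sup_{T>0}\frac{\E\,m_T(B)}T=\lim_{T\to\infty}\frac{\E\,m_T(B)}T .
\]
We omit $C$ when it is clear. Evidently $\ell\le I$. The other elementary facts we need are in Lemma \ref{lem:app}. In particular, $m_T$ also bounds from below the cost of singular controls.

\subsection{Feedback strategies}

Put $\Psi(p)=\sup_u\{-p\cdot u-C(u)\}$. This function is convex and lower semicontinuous, and
\begin{equation}\label{psi}
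\Psi\ge0=\Psi(0),\qquad |p|^2\le4\Gamma\big(\Psi(p)+\Gamma\big).
\end{equation}
When $C$ is a norm, $\Psi$ vanishes on the dual unit ball and is infinite outside it. Fix an accuracy $\delta\in(0,1]$ and set
\begin{equation}\label{param}
a'=(1+\delta)^2\varrho(a)a,\qquad h=\frac{\delta^2}{d(1+\|a'\|)},\qquad
n=\Big\lceil\frac{1+2\Gamma^2h^{-2}}\delta\Big\rceil,\qquad\eta=\delta h^2 .
\end{equation}
Let $g_1,g_2,\dots$ be independent $N(0,ha')$ vectors. They are simulated increments, unrelated to the actual target. For $k\ge0$ and $p\in\R^d$ define
\begin{equation}\label{Phi}
\Phi_k(p)=\min\Big\{\frac1{4h}\sum_{j=0}^k|\gamma_{j+1}-\gamma_j|^2+\sum_{j=1}^k\big(h\Psi(\gamma_j)-\gamma_j\cdot g_j\big)\ :\ \gamma_0=p,\ \gamma_{k+1}=0\Big\}.
\end{equation}
By convex duality, $\Phi_k$ is the conjugate, in the initial deviation, of the prophet's cost over $k$ periods, and $\gamma$ is her shadow price. The proofs use only the formula \eqref{Phi}.

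\begin{dfn}[Feedback strategy]\label{dfn}
Let $\nu$ be uniform on $\{1,\dots,n\}$ and independent of $(g_j)$. Set
\[
\phi(p)=\E\,\Phi_\nu(p),\qquad f=\phi^*,\qquad
U(x)=\arg\min_u\big\{\nabla f(x)\cdot u+C(u)+\eta|u|^2\big\}.
\]
The feedback strategy uses the speed $u_t=U(X_t)$.
\end{dfn}

Thus we average the \emph{conjugates} of the hindsight value functions and then conjugate back. Write $\gamma_j(p)$ for the minimizer in \eqref{Phi} with $k=\nu$, extended by $0$ for $j>\nu$. Write also
\[
\xi(p)=\nabla\Phi_\nu(p),\qquad\bar\gamma_j(p)=\E\,\gamma_j(p).
\]

\begin{lem}\label{lem:reg}
The map $\xi$ is $\frac1{2h}$-Lipschitz, each $\bar\gamma_j$ is $C^1$, and $\phi$ is $C^2$. For $p,y\in\R^d$ the vectors $z_j=D\bar\gamma_j(p)y$ satisfy $z_0=y$, $z_{n+1}=0$ and
\begin{align}
y^TD^2\phi(p)y&\ge\frac1{2h}\sum_{j=0}^n|z_{j+1}-z_j|^2,\label{energy}\\
\Var\big(\xi(p)\cdot y\big)&\ge h\sum_{j=1}^nz_j^Ta'z_j .\label{bessel}
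\end{align}
Moreover, $\Phi_\nu$ is strongly convex with modulus $\frac1{2h(n+1)}$. Hence $f$ is $C^2$, the eigenvalues of $D^2f$ lie in $[2h,2h(n+1)]$, and $U$ is Lipschitz.
\end{lem}

\begin{proof}
In the variables $(\gamma_1,\dots,\gamma_k)$, the objective in \eqref{Phi} is a positive definite quadratic form plus a convex function. Apart from the term $|p|^2/4h$, the parameters $(p,g)$ enter through a linear term. So the minimizer is unique and Lipschitz in $(p,g)$, and $\Phi_k$ is $C^1$ with
\[
\nabla_p\Phi_k=\frac{p-\gamma_1}{2h},\qquad\nabla_{g_j}\Phi_k=-\gamma_j .
\]
Since $\Phi_k$ is convex in $p$ and $\Phi_k-|p|^2/4h$ is concave in $p$, the map $\xi$ is $\frac1{2h}$-Lipschitz.

Gaussian integration by parts gives $ha'\bar\gamma_j(p)=-\E[g_j\Phi_\nu(p)]$ for $1\le j\le n$. Hence $\bar\gamma_j$ is $C^1$ and
\[
ha'z_j=-\E\big[g_j\,(\xi(p)\cdot y)\big].
\]
In particular $\nabla\phi=(p-\bar\gamma_1)/2h$ is $C^1$. The coordinates of the vectors $(ha')^{-1/2}g_j$ are centered and orthonormal in $L^2$, so Bessel's inequality gives \eqref{bessel}.

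Now view the objective as a function of $(p,\gamma_1,\dots,\gamma_\nu)$. At the minimizer it has the subgradient $(\xi(p),0,\dots,0)$. Let $\zeta_j=\gamma_j(p')-\gamma_j(p)$. Monotonicity of $\partial\Psi$ gives
\begin{equation}\label{mono}
\big(\xi(p')-\xi(p)\big)\cdot(p'-p)\ge\frac1{2h}\sum_{j=0}^n|\zeta_{j+1}-\zeta_j|^2\ge\frac{|p'-p|^2}{2h(n+1)} .
\end{equation}
This proves strong convexity. To get \eqref{energy}, take expectations in the first inequality, apply Jensen's inequality, put $p'=p+ty$, divide by $t^2$ and let $t\to0$. Finally $D^2f(x)=D^2\phi(\nabla f(x))^{-1}$, and $U(x)$ is a $\frac1{2\eta}$-Lipschitz function of $\nabla f(x)$.
\end{proof}

\subsection{Long-run performance}

\begin{theo}[Feedback versus perfect foresight]\label{theo:main}
Let Assumption \ref{asmp} hold, and put
\[
w=(1+\delta)^2f,\qquad\lambda=(1+\delta)^9\big(\ell(\varrho(a)a)+3\delta\big).
\]
Then
\begin{equation}\label{cert}
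\tfrac12\Tr\big(aD^2w(x)\big)+U(x)\cdot\nabla w(x)+|x|^2+C(U(x))\le\lambda\qquad\text{for all }x\in\R^d .
\end{equation}
Consequently the feedback strategy has long-run cost at most $\lambda$, and \eqref{main} holds. In particular $I(a)\le\varrho(a)^2\ell(a)$. If $C(tu)\le t^\zeta C(u)$ for all $t\ge1$, then
\[
\ell(a)\le I(a)\le\varrho(a)^{2\zeta/(2+\zeta)}\,\ell(a).
\]
\end{theo}

For an isotropic target the factor is $4^{2/3}$ for every norm, at most $4$ for every power cost with $\zeta\le2$, and $16$ in general.

The next result uses the real number model with Gaussian sampling. The cost is accessed through its proximal map $(v,s)\mapsto\arg\min_u\{C(u)+|u-v|^2/2s\}$. Here ``polynomial'' means polynomial in $d,\Gamma,\|a\|,\kappa$ and $1/\delta$.

\begin{theo}[Implementation]\label{theo:algo}
There is a randomized adapted strategy with long-run cost at most $(1+\delta)(\lambda+\delta)$ which updates its speed polynomially many times per unit time. Each update uses only the current deviation and fresh simulations. It takes polynomially many arithmetic operations and proximal evaluations.
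\end{theo}

\begin{rmk}[Earlier work]
Perfect foresight is the simplest of the information relaxations of \cite{BSS}. These were applied numerically to transaction costs in \cite{BS}. Adapted and anticipating pursuit of a scalar Brownian motion are compared in \cite{LS}, and the quadratic case is treated in \cite{KL,BMW}. The estimates of \cite{BLM} hold in any Banach space, with a uniform deviation penalty in the same norm as the trading cost.

The function $\Phi_k$ is a time-reversed version of the conjugate work function of online optimization. Sellke \cite{Sellke} used that function to chase arbitrary convex functions with ratio $d+1$ in any norm. Lemma \ref{lem:tele} below is a discrete, averaged form of his identity for its time derivative. For arbitrary convex requests a ratio of order $d$ is unavoidable \cite{Chr}. The dimension-free ratios of \cite{AGG} assume that the penalty is well conditioned in the norm that measures movement, or has low-dimensional support. We assume no relation between the norm and the penalty, and use the randomness of the target instead. It enters through \eqref{bessel}, a classical variance bound (see \cite{Cac}). The new step is to combine this bound with \eqref{energy} so as to control the It\^o term (Lemma \ref{lem:trace}).
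\end{rmk}

\begin{rmk}[Sharpness]
Take $d=1$ and $C(u)=u^2$. The Riccati equation gives $I(a)=a$. Expanding in cosines gives $\E\,m_T(B)=a\sum_{k\ge1}(1+k^2\pi^2/T^2)^{-1}$, so $\ell(a)=a/2$, in agreement with \cite{KL}. Hence the isotropic constant $4$ in \eqref{main} cannot be lowered below $2$. We do not determine the best constant. We also leave open whether the dependence on $\kappa$ can be removed.
\end{rmk}

\begin{ex}[Linear feedback is not enough]
Let $a$ be the identity, $d\ge4$ and $C(u)=\max_i|u^i|$. The feedback $u^i=-d^{1/3}\mathrm{sign}(X^i)$ has long-run cost $\frac32d^{1/3}$.

A linear feedback with finite cost has a Gaussian stationary law, under which $\E[(v\cdot u)(v\cdot X)]=-|v|^2/2$ for all $v$. Let $M=\E|X|^2$. At least $d/2$ coordinates of $X$ have variance at most $2M/d$. For two of them, the Cauchy--Schwarz inequality gives $\Var(u^i-u^j)\ge d/(8M)$. By Sudakov's minoration the cost is at least
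\[
M+c\sqrt{d\log d/M}\ge c'(d\log d)^{1/3}.
\]
So linear strategies admit no dimension-free guarantee.
\end{ex}

\subsection{Asymptotic performance}

We now return to the It\^o target of the introduction. Assume that $(a_t)$, $(b_t)$ and the weights $(r_t)$, $(l_t)$, $(\mu_t)$ are continuous and adapted, with $a_t$ positive definite and the weights positive. Let $P$ be a norm and let $Q\ge0$ be finite, convex and homogeneous of degree $\zeta\in(1,2]$. For $Y=\int u\,dt+Z$, the small-cost functional of \cite{CRT1,CRT2} is
\[
J^\eps=\int_0^T\big(r_t|X_t|^2+\eps^{2+\zeta}l_tQ(u_t)\big)dt+\eps^3\int_0^T\mu_tP(dZ_t).
\]
Define the local cost
\[
C_t(v)=r_t^{-1}\min_u\{l_tQ(u)+\mu_tP(v-u)\}.
\]
Either control may be absent. With regular control only, $C_t=l_tQ/r_t$. With singular control only, $C_t=\mu_tP/r_t$ and we put $\zeta=1$.

\begin{theo}[Asymptotic performance for regular and singular control]\label{theo:ito}
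Every family of strategies, adapted or not, satisfies
\[
\liminf_{\eps\to0}\eps^{-2}J^\eps\ge_p\int_0^Tr_t\,\ell(a_t,C_t)\,dt .
\]
There is a family of adapted strategies such that
\[
\limsup_{\eps\to0}\eps^{-2}J^\eps\le_p\int_0^T\varrho(a_t)^{2\zeta/(2+\zeta)}\,r_t\,\ell(a_t,C_t)\,dt .
\]
On each cell of a deterministic time grid, these strategies use the speed $\eps^{-1}U(X_t/\eps)$, where $U$ is given by Definition \ref{dfn} with frozen coefficients.
\end{theo}

\begin{ex}[Trend following with basket instruments]
Let $d$ assets have price increments $dS$ with covariance $\Sigma\,dt$. A mean--variance investor estimates the drift by an exponential moving average, $d\hat b=\beta(dS-\hat b\,dt)$. Her target is proportional to $\Sigma^{-1}\hat b_t$, so its covariance is proportional to $\Sigma^{-1}$. Her deviation penalty is proportional to $x^T\Sigma x$. Therefore $\kappa=1$, however ill conditioned $\Sigma$ is.

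Suppose she can trade a spanning family of single assets and baskets $v_1,\dots,v_M$ with spreads $c_j>0$. Then
\[
P(\xi)=\min\Big\{\sum_jc_j|z_j|:\ \sum_jz_jv_j=\xi\Big\}.
\]
Her feedback strategy is asymptotically within a factor $2.52$ of every strategy, for all $d$, $M$, $\Sigma$, baskets and spreads.
\end{ex}

\section{Extensions to other types of control}\label{sec:ext}

\subsection{Impulse control}

Let the target be Brownian and let each jump $\xi$ cost $k+P(\xi)$, with $k>0$ and $P$ a norm. Define $\ell^{\rm imp}(a)$ in the same way as $\ell(a)$, using piecewise constant positions and this cost.

\begin{theo}[Performance for impulse control]\label{theo:imp}
For every $\delta>0$ there is an adapted impulse strategy, trading on a periodic grid with an independent random offset, whose long-run cost is at most $\big(\varrho(a)^{2/3}+8\big)\ell^{\rm imp}(a)+\delta$.
\end{theo}

\subsection{The case when the deviation has its own drift}

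Consider the linear system
\[
dX_t=(AX_t+u_t)\,dt+dB_t .
\]
Define $m_T^A$, $\ell_A$ and $I_A$ as before with these dynamics. In $m_T^A$ the initial state is again free.

\begin{theo}[Performance for dissipative systems]\label{theo:drift}
Let Assumption \ref{asmp} hold, let $A+A^T\preceq0$, and let $a$ be a multiple of the identity. Then
\[
\ell_A(a)\le I_A(a)\le\ell_A(4a),
\]
and the upper bound is achieved, up to an arbitrarily small error, by Lipschitz feedback strategies.
\end{theo}

\begin{rmk}
Dissipativity cannot be dropped. Take $d=1$, $A=1$ and $C(u)=qu^2$. The prophet can use $u=0$ and $X_t=-\int_t^Te^{t-s}dB_s$, so $\ell_A(a)\le a/2$ for all $q$. The Riccati equation gives $I_A(a)=(q+\sqrt{q^2+q})\,a$.
\end{rmk}

\section{Proofs}\label{sec:proofs}

\paragraph{Proof of Theorem \ref{theo:main}.}
We bound the second moment
\[
e(p)=\E|\xi(p)|^2
\]
from both sides. The squared mean of $\xi(p)$ will pay for the deviation penalty, and its variance for the It\^o term. The next three lemmas hold for all $h>0$ and $n\ge1$.

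\begin{lem}\label{lem:trace}
If $a'=c\,\varrho(a)a$ with $c>0$, then for all $p$
\[
|\nabla\phi(p)|^2+\frac c2\Tr\big(a\,D^2\phi(p)^{-1}\big)\le e(p)+\frac{hd\|a'\|}2 .
\]
\end{lem}

\begin{proof}
Let $y$ be a unit eigenvector of $D^2\phi(p)$ with eigenvalue $H>0$. Put $s=\sqrt{a'}$, $\sigma=y^Tsy$ and $V=\Var(\xi(p)\cdot y)$. Take $z_j$ as in Lemma \ref{lem:reg} and set $\Delta_j=z_{j-1}-z_j$. Since $z_0=y$ and $z_{n+1}=0$,
\begin{equation}\label{hardy}
\sigma=\sum_{j=1}^{n+1}\big(z_{j-1}^Tsz_{j-1}-z_j^Tsz_j\big)=\sum_{j=1}^{n+1}\big(2\,sz_j\cdot\Delta_j+\Delta_j^Ts\Delta_j\big).
\end{equation}
By \eqref{energy} and \eqref{bessel} we have $\sum|\Delta_j|^2\le2hH$ and $\sum|sz_j|^2\le V/h$. So
\[
\sigma\le\sqrt{8VH}+b,\qquad b=2h\|s\|H .
\]
It follows that $\sigma^2\le8VH+2b\sigma$: square $\sigma-b$ if $\sigma\ge b$, and otherwise there is nothing to prove. As $\sigma\le\|s\|$, we obtain
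\begin{equation}\label{onedir}
\frac{\sigma^2}{8H}\le V+\frac{h\|a'\|}2 .
\end{equation}

Next we use Kantorovich's argument. Let $\alpha\le\beta$ be the extreme eigenvalues of $\sqrt a$ and let $t=y^T\sqrt a\,y$. From $(\sqrt a-\alpha)(\beta-\sqrt a)\succeq0$ we get
\[
y^Tay\le(\alpha+\beta)t-\alpha\beta\le\frac{(\alpha+\beta)^2}{4\alpha\beta}\,t^2=\frac{\varrho(a)t^2}4=\frac{\sigma^2}{4c}.
\]
Insert this in \eqref{onedir} and sum over an orthonormal basis of eigenvectors. The variances add up to $e(p)-|\nabla\phi(p)|^2$, which gives the claim.
\end{proof}

\begin{lem}\label{lem:tele}
For all $p$,
\[
nh\,e(p)\le(n+1)h\Psi(p)+\frac{|p|^2}{2h}-\E\,\Phi_{n+1}(0).
\]
\end{lem}

\begin{proof}
We may assume $\Psi(p)<\infty$. Let $\widetilde\Phi_{k-1}$ be $\Phi_{k-1}$ computed from $g_2,\dots,g_k$. Choosing $\gamma_1=p$ in \eqref{Phi} shows that, for every $q$,
\begin{equation}\label{dp}
\Phi_k(q)\le\frac{|q-p|^2}{4h}+h\Psi(p)-p\cdot g_1+\widetilde\Phi_{k-1}(p).
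\end{equation}
Take $q=p+2hx$ with $x=\nabla\Phi_k(p)$. By convexity $\Phi_k(q)\ge\Phi_k(p)+2h|x|^2$, while $|q-p|^2/4h=h|x|^2$. Taking expectations,
\[
h\,\E|\nabla\Phi_k(p)|^2\le h\Psi(p)+\E\,\Phi_{k-1}(p)-\E\,\Phi_k(p).
\]
Sum over $k=1,\dots,n$ and use $\Phi_0(p)=|p|^2/4h$. To finish, note that \eqref{dp} with $q=0$ and $k=n+1$ gives
\[
-\E\,\Phi_n(p)\le\frac{|p|^2}{4h}+h\Psi(p)-\E\,\Phi_{n+1}(0).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:dual}
If $h\Tr a'\le\delta^2$, then $-\E\,\Phi_k(0)\le(k+1)h\big((1+\delta)\ell(a')+\delta\big)$ for all $k$.
\end{lem}

\begin{proof}
Write $g_j=B'_{jh}-B'_{(j-1)h}$ for a Brownian motion $B'$ with covariance $a'$. Put $T=(k+1)h$ and $B^h_t=B'_{h\lfloor t/h\rfloor}$. Take any $(\gamma_j)$ with $\gamma_0=\gamma_{k+1}=0$, and let $\gamma(t)$ be its linear interpolation with $\gamma(jh)=\gamma_j$. For any $X_t=y+B^h_t+\int_0^tu_s\,ds$, summation and integration by parts give
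\begin{align*}
\sum_{j=1}^k\gamma_j\cdot g_j&=-\int_0^T\dot\gamma\cdot B^h\,dt=-\int_0^T(\dot\gamma\cdot X+\gamma\cdot u)\,dt\\
&\le\int_0^T\Big(\frac{|\dot\gamma|^2}4+\Psi(\gamma)\Big)dt+\int_0^T\big(|X|^2+C(u)\big)dt .
\end{align*}
By convexity $\int_0^T\Psi(\gamma)\,dt\le h\sum_j\Psi(\gamma_j)$. Hence $-\Phi_k(0)\le m_T(B^h)$. Now apply \eqref{stab}, together with $\E\int_0^T|B'-B^h|^2dt=Th\Tr(a')/2$ and $\E\,m_T(B')\le T\ell(a')$.
\end{proof}

We now take the parameters \eqref{param}. Lemmas \ref{lem:tele} and \ref{lem:dual}, with \eqref{psi}, give
\begin{equation}\label{ebound}
e(p)\le(1+\delta)\Psi(p)+\lambda_1,\qquad\lambda_1=(1+2\delta)\big((1+\delta)\ell(a')+\delta\big)+\delta .
\end{equation}
The conjugate of a sum is the inf-convolution of the conjugates, so
\[
\Psi_\eta(p):=\min_{p'}\Big\{\Psi(p')+\frac{|p-p'|^2}{4\eta}\Big\}=-\min_u\big\{p\cdot u+C(u)+\eta|u|^2\big\}.
\]
Since $\xi$ is $\frac1{2h}$-Lipschitz, for all $p'$
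\[
e(p)\le(1+\delta)e(p')+(1+\delta^{-1})\frac{|p-p'|^2}{4h^2}.
\]
Apply \eqref{ebound} at $p'$ and minimize over $p'$. As $\eta=\delta h^2$, we get $e(p)\le(1+\delta)^2(\Psi_\eta(p)+\lambda_1)$.

Fix $x$ and let $p=\nabla f(x)$, so that $x=\nabla\phi(p)$. Lemma \ref{lem:trace} with $c=(1+\delta)^2$ yields
\[
|x|^2+\tfrac12\Tr(aD^2w(x))\le(1+\delta)^2\big(\Psi_\eta(p)+\lambda_1\big)+\delta .
\]
By the definition of $U$ and because $C\ge0$,
\[
U(x)\cdot\nabla w(x)+C(U(x))\le-(1+\delta)^2\Psi_\eta(p).
\]
Add these two inequalities. Lemma \ref{lem:app} gives $\ell(a')\le(1+\delta)^4\ell(\varrho(a)a)$, so $(1+\delta)^2\lambda_1+\delta\le\lambda$. This proves \eqref{cert}.

The equation $dX=U(X)dt+dB$ has a unique strong solution, with finite moments. It\^o's formula and \eqref{cert} give
\[
\E\int_0^T\big(|X_t|^2+C(U(X_t))\big)dt\le\lambda T+w(0)-\min w .
\]
Letting $T\to\infty$ and then $\delta\to0$ proves \eqref{main}. The remaining bounds follow from Lemma \ref{lem:app}(3).\qed

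\paragraph{Proof of Theorem \ref{theo:algo}.}
Let $K$ denote polynomial quantities which may change from line to line. By \eqref{ebound} and Lemma \ref{lem:app}(2), $e(0)\le K$. Lemma \ref{lem:reg} then shows that $U$ is $K$-Lipschitz and
\[
e(p)\le K(1+|p|^2),\qquad|\nabla f(x)|+|U(x)|\le K(1+|x|).
\]

\emph{One update.} Given $x$, draw $M$ independent copies $\Phi^{(i)}$ of $\Phi_\nu$. Let $\hat p$ minimize $M^{-1}\sum_i\Phi^{(i)}(p)-p\cdot x$. At $p=\nabla f(x)$ the gradient of this function is an average of $M$ independent centered vectors. By strong convexity,
\begin{equation}\label{saa}
\E|\hat p-\nabla f(x)|^2\le K(1+|x|^2)/M .
\end{equation}

To find $\hat p$, minimize jointly over $p$ and the $M$ paths $\gamma^{(i)}$. There are at most $(Mn+1)d$ variables. The objective is a quadratic function plus a separable sum of multiples of $\Psi$. Each $|\gamma_j^{(i)}|^2$, including $|p|^2$, is at most $(n+1)\sum_l|\gamma^{(i)}_{l+1}-\gamma^{(i)}_l|^2$. So the eigenvalues of the quadratic part and their inverses are polynomial in $K$ and $M$. The proximal map of $\Psi$ is obtained from that of $C$ by Moreau's identity.

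The proximal gradient iteration is therefore a contraction with rate $1-1/\mathrm{poly}(K,M)$. Its fixed point has norm at most $\mathrm{poly}(K,M)(|x|+|g|)$, where $g$ collects the simulated increments. Starting from $0$, polynomially many iterations give a point which also satisfies \eqref{saa}. One more proximal evaluation gives a speed $\hat u$ with
\[
\E|\hat u-U(x)|^2\le K(1+|x|^2)/M .
\]

\emph{The strategy.} On $[j\tau,(j+1)\tau)$ use the constant speed $\hat u_j$ computed from $X_{j\tau}$. For $t$ in this interval and $\tau\le1$, we have $\E|X_t-X_{j\tau}|^2\le K\tau(1+\E|X_{j\tau}|^2)$. If $K\tau$ is small enough, it follows that
\[
\E|\hat u_j-U(X_t)|^2\le K(\tau+M^{-1})(1+\E|X_t|^2).
\]
Convexity and Assumption \ref{asmp} give $|C(u)-C(v)|\le K|u-v|(1+|u|+|v|)$. So replacing $U(X_t)$ by $\hat u_j$ raises the expectation of the left side of \eqref{cert} by at most
\[
K\sqrt{\tau+M^{-1}}\,(1+\E|X_t|^2).
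\]
Choose $1/\tau$ and $M$ polynomial so that $K\sqrt{\tau+M^{-1}}\le\delta/2$. By It\^o's formula the long-run cost is at most $(\lambda+\delta/2)/(1-\delta/2)\le(1+\delta)(\lambda+\delta)$.\qed

\paragraph{Proof of Theorem \ref{theo:ito}.}
By localization we may assume that $a_t$, $b_t$, the weights, and the inverses of $a_t$ and of the weights are bounded. We show the cost function in $m_S(\omega;C)$, and write $L_S(a,C)=\E\,m_S(B;C)$. By Lemma \ref{lem:app}, both $L_S(a_t,C_t)$ and $\ell(a_t,C_t)$ are continuous in $t$.\\

\emph{Lower bound.} Fix $S>0$ and let $t_i=i\eps^2S$. For the complete blocks $[t_i,t_{i+1}]\subset[0,T]$ and $0\le s\le S$, put
\[
\omega_i(s)=-\eps^{-1}\big(X^\circ_{t_i+\eps^2s}-X^\circ_{t_i}\big),\qquad
\omega_i'(s)=-\eps^{-1}\sqrt{a_{t_i}}\big(W_{t_i+\eps^2s}-W_{t_i}\big).
\]
Rescale space by $\eps$ and time by $\eps^2$. Lemma \ref{lem:app}(4) and the uniform continuity of the weights give, pathwise and uniformly over strategies,
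\[
\eps^{-2}J^\eps\ge(1-o(1))\,\eps^2\sum_ir_{t_i}\,m_S(\omega_i;C_{t_i}).
\]
By the It\^o isometry and dominated convergence,
\[
\eps^2\sum_i\E\int_0^S|\omega_i-\omega_i'|^2ds\le2S\,\E\sum_i\int_{t_i}^{t_{i+1}}\Tr\big[(\sqrt{a_t}-\sqrt{a_{t_i}})^2\big]dt+O(\eps^2)\to0 .
\]
So by \eqref{stab} we may replace $\omega_i$ by $\omega_i'$, losing a factor $1+\delta$ and a term that tends to $0$ in probability.

The variable $m_S(\omega_i';C_{t_i})$ is at most $\int_0^S|\omega_i'|^2ds$, so it has bounded second moment. Its conditional mean at time $t_i$ is $L_S(a_{t_i},C_{t_i})$. Replacing each term by its conditional mean therefore changes the sum by a martingale with variance $O(\eps^2)$. What remains is a Riemann sum converging to $\int_0^Tr_tL_S(a_t,C_t)S^{-1}dt$. Let $\delta\to0$ and $S\to\infty$.\\

\emph{Upper bound.} Fix $\delta$. Choose a deterministic grid $(t_i)$ of mesh at most $\delta$ so fine that the following event $G$ has probability at least $1-\delta$. On each cell $[t_i,t_{i+1}]$ we have $a_t\preceq(1+\delta)a_{t_i}$, and each weight is at most $1+\delta$ times its value at $t_i$.

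Let $U_i,w_i,\lambda_i$ be given by Theorem \ref{theo:main} for the data $((1+\delta)a_{t_i},C_{t_i})$. They are known at time $t_i$. On the $i$-th cell use the speed $\eps^{-1}U_i(x_t)$, where $x_t=X_t/\eps$. Split it between the two controls as in the definition of $C_{t_i}$.

We show by induction on $i$ that, on $G$, the cost of the cell is as expected and $X_{t_{i+1}}\to0$ in probability. Work conditionally on the past at $t_i$, and set
\[
F_t=\eps^2\big(w_i(x_t)-\min w_i\big),\qquad
H_t=\int_{t_i}^t\big(|x_s|^2+C_{t_i}(U_i(x_s))\big)ds,\qquad
R_t=-\eps\int_{t_i}^t\nabla w_i(x_s)\cdot dX^\circ_s .
\]
By the Hessian bounds of Lemma \ref{lem:reg}, $F_t\to0$ if and only if $X_t\to0$. Since $w_i$ is convex, It\^o's formula and \eqref{cert} give on $G$, for $s\le t$ in the cell,
\begin{equation}\label{cell}
F_t-F_s+H_t-H_s\le\lambda_i(t-s)+R_t-R_s .
\end{equation}
Stop when $H$ reaches $\lambda_i(t_{i+1}-t_i)+1$. Up to that time $\int|\nabla w_i(x_s)|^2ds$ is bounded independently of $\eps$, so $\sup|R|\to0$ in probability. By \eqref{cell} and the induction hypothesis, the probability that $G$ holds and we stop within the cell tends to $0$. Therefore, on $G$,
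\[
H_{t_{i+1}}\le\lambda_i(t_{i+1}-t_i)+o_p(1).
\]
In particular some $s\in[t_{i+1}-\eps,t_{i+1}]$ has $|x_s|^2=O_p(1/\eps)$, and thus $F_s=O_p(\eps)$. Then \eqref{cell} gives $F_{t_{i+1}}\to0$, which completes the induction.

Summing over the cells, on $G$ we have
\[
\eps^{-2}J^\eps\le(1+\delta)\sum_ir_{t_i}\lambda_i(t_{i+1}-t_i)+o_p(1).
\]
As $\delta\to0$, the sum converges to $\int_0^Tr_t\,\ell(\varrho(a_t)a_t,C_t)\,dt$. Let $\delta=\delta(\eps)\to0$ slowly enough and apply Lemma \ref{lem:app}(3).\qed

\paragraph{Proof of Theorem \ref{theo:imp}.}
Dropping the fee gives $\ell^{\rm imp}(a)\ge\ell(a,P)$ by Lemma \ref{lem:app}(4).

For a second lower bound, let $\chi=\min_y\int_0^S|B_t-y|^2dt$. This is a nonnegative Gaussian quadratic form with mean $S^2\Tr(a)/6$, so $\E\chi^2\le3(\E\chi)^2$. On $[0,S]$ the prophet either trades or does not, so she pays at least $\min(\chi,k)\ge\chi-\chi^2/4k$. Choose $S$ so that $\E\chi=4k/9$. Then
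\[
\ell^{\rm imp}(a)\ge\frac{8k}{27S}=\frac8{27}\sqrt{\frac38}\,\sqrt{k\Tr a}\ge\frac18\sqrt{2k\Tr a}.
\]

Now run the feedback strategy for $C=P$ virtually, with position $Y'$ and deviation $X'$. Let $\tau=\sqrt{2k/\Tr a}$ and let $\theta$ be independent and uniform on $[0,\tau]$. At the times $s_j=\theta+j\tau$, jump to $Y'_{s_j}$. By the triangle inequality, the proportional costs are at most those of $Y'$.

On $[s_j,s_{j+1})$ the deviation is $X'_{s_j}+B_t-B_{s_j}$. Given $\theta$, its expected integrated square is $\tau\E|X'_{s_j}|^2+\tau^2\Tr(a)/2$. Averaging over $\theta$ turns the first terms into the time integral of $\E|X'_t|^2$. The long-run cost is thus at most
\[
\lambda+\frac k\tau+\frac{\tau\Tr a}2=\lambda+\sqrt{2k\Tr a}.
\]
The two lower bounds and Theorem \ref{theo:main}, applied with sufficiently high accuracy, finish the proof.\qed

\paragraph{Proof of Theorem \ref{theo:drift}.}
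The lower bound follows from superadditivity, as in Lemma \ref{lem:app}(2). The value $\ell_A$ is finite: take for $X$ the difference between $B$ and its linear interpolation at integer times. Since $m_T^A$ is convex, $s\mapsto\ell_A(s^2a)$ is convex and hence continuous.

Fix a small $\theta>0$ and put $a'=4(1+3\theta)a$ and $\Lambda=\ell_A((1+\theta)^2a')$. We will choose $h\le\theta$, then $n$, then $\eta\le1$. Below, $K$ denotes constants depending only on $A$, $a$ and $\Gamma$. Set
\[
N=e^{hA^T},\qquad A_h=(e^{hA}-\mathrm{Id})/h,
\]
so that $\|N\|\le1$ and $\|A_h-A\|\le Kh$. In \eqref{Phi} replace $\gamma_{j+1}-\gamma_j$ by $N\gamma_{j+1}-\gamma_j$, and define $\phi,f,U$ as before.\\

\emph{Step 1.} Lemma \ref{lem:reg} holds with the same proof. Now $\nabla_p\Phi_k=(p-N\gamma_1)/2h$, and the increments in \eqref{energy} and \eqref{mono} are modified in the same way as in \eqref{Phi}. For the last inequality in \eqref{mono}, use $\zeta_0=\sum_jN^j(\zeta_j-N\zeta_{j+1})$.

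Lemma \ref{lem:trace} also holds. Indeed $s$ is now a scalar, and with $\Delta_j=z_{j-1}-Nz_j$,
\[
|z_{j-1}|^2-|z_j|^2\le|z_{j-1}|^2-|Nz_j|^2\le2|z_j||\Delta_j|+|\Delta_j|^2 .
\]
This replaces \eqref{hardy}.

In \eqref{dp}, $|q-p|$ becomes $|q-Np|$, and we take $q=Np+2hx$. Hence Lemma \ref{lem:tele} holds with $e$ replaced by
\[
\tilde e(p)=e(p)+p\cdot A_h\nabla\phi(p).
\]

\emph{Step 2.} We adapt Lemma \ref{lem:dual}, keeping its notation. Let $X$ solve $dX=(AX+u)dt+(1+\theta)dB'$. Integration by parts gives
\[
(1+\theta)\sum_j\gamma_j\cdot g_j=-\int_0^T\big((\dot\gamma+A^T\gamma)\cdot X+\gamma\cdot u\big)dt+(1+\theta)\int_0^T\dot\gamma\cdot(B'-B^h)\,dt .
\]
Put $v_j=(N\gamma_{j+1}-\gamma_j)/h$ and $\mathcal E=h\sum_j(|v_j|^2/4+\Psi(\gamma_j))$. On $[jh,(j+1)h]$,
\[
|\dot\gamma|\le K(|v_j|+|\gamma_{j+1}|),\qquad|\dot\gamma+A^T\gamma-v_j|\le Kh(|v_j|+|\gamma_{j+1}|).
\]
By \eqref{psi}, $h\sum_j(|v_j|^2+|\gamma_{j+1}|^2)\le K(\mathcal E+T)$. Young's inequality then yields
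\[
(1+\theta)\sum_j\gamma_j\cdot g_j\le m_T^A\big((1+\theta)B'\big)+\mathcal E+K\sqrt h\,(\mathcal E+T)+h^{-1/2}\int_0^T|B'-B^h|^2dt .
\]
Choose $h$ with $K\sqrt h\le\theta$ and move $(1+\theta)\mathcal E$ to the left. For $h$ small enough we get $-\E\,\Phi_k(0)\le(k+1)h(\Lambda+2\theta)$ for all $k$. For $n$ large it follows that
\[
\tilde e\le(1+\theta)\Psi+\Lambda+3\theta .
\]

\emph{Step 3.} With $h$ and $n$ fixed, $|\tilde e(p)-\tilde e(p')|\le L|p-p'|(1+|p|+|p'|)$ for some $L$. By \eqref{psi}, if $\eta$ is small enough, then for all $p,p'$
\[
\tilde e(p)\le\tilde e(p')+\theta(1+\Psi(p'))+\frac{|p-p'|^2}{4\eta}.
\]
So $\tilde e\le(1+2\theta)\Psi_\eta+\Lambda+4\theta$. At $p=\nabla f(x)$, Lemma \ref{lem:trace} gives
\[
|x|^2+p\cdot A_hx+\tfrac{1+3\theta}2\Tr(aD^2f(x))\le(1+2\theta)\Psi_\eta(p)+\Lambda+K\theta .
\]
Since $\eta\le1$, we have $|p|^2\le K(1+\Psi_\eta(p))$, and therefore
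\[
p\cdot\big((1+3\theta)A-A_h\big)x\le\theta\Psi_\eta(p)+K\theta(1+|x|^2).
\]
Adding the last two displays and using the definition of $U$,
\[
(1-K\theta)|x|^2+(1+3\theta)\Big[\tfrac12\Tr(aD^2f)+(Ax+U)\cdot\nabla f+C(U)\Big]\le\Lambda+K\theta .
\]
By It\^o's formula the feedback $U$ has long-run cost at most $(\Lambda+K\theta)/(1-K\theta)$. This tends to $\ell_A(4a)$ as $\theta\to0$.\qed

\appendix
\section{Elementary properties of the prophet's value}

\begin{lem}\label{lem:app}
Let Assumption \ref{asmp} hold.
\begin{enumerate}
\item The functional $m_T$ is convex, and for all $\delta>0$
\begin{equation}\label{stab}
m_T(\omega')\le(1+\delta)m_T(\omega)+(1+\delta^{-1})\int_0^T|\omega-\omega'|^2dt .
\end{equation}
\item The ratio $\E\,m_T(B)/T$ converges to its supremum $\ell(a)$, and $\ell(a)\le\Tr a+\Gamma(1+\Tr a)$.
\item The value $\ell$ is nondecreasing in $a$ and in $C$. For $s\ge1$ we have $\ell(a,sC)\le s\,\ell(a,C)$ and $\ell(sa)\le s^2\ell(a)$. If $C(tu)\le t^\zeta C(u)$ for $t\ge1$, then $\ell(sa)\le s^{2\zeta/(2+\zeta)}\ell(a)$.
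\item Let $C(v)=\min_u\{Q(u)+P(v-u)\}$ and $Y=y+\int u\,dt+Z$, with $u\in L^1$ and $Z$ of finite variation. Then
\[
\int_0^T\big(|\omega+Y|^2+Q(u)\big)dt+\int_0^TP(dZ)\ge m_T(\omega).
\]
The same holds with $C=P$ and $u=0$, and with $C=Q$ and $Z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The objective is jointly convex in $(\omega,y,u)$. For \eqref{stab}, use the same $(y,u)$ for both paths.

(2) The initial position is free, so $T\mapsto\E\,m_T(B)$ is nondecreasing and superadditive, and Fekete's lemma applies. For the bound, follow the linear interpolation of the target at integer times.

(3) Monotonicity in $a$ follows from convexity and Jensen's inequality, after adding an independent Brownian motion. The claims about $C$ are immediate. For the scaling bounds, let $\alpha^2\beta=s$. The map
\[
(X_t,u_t)\mapsto(\alpha X_{\beta t},\ \alpha\beta u_{\beta t})
\]
turns a strategy for covariance $a$ into one for covariance $sa$. Take $\alpha=s$ for the first bound and $\alpha=s^{\zeta/(2+\zeta)}$ for the second.

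(4) Extend $Y$ by a constant to negative times and put $Y^\theta_t=\theta^{-1}\int_{t-\theta}^tY_s\,ds$. Its speed is bounded. By Jensen's inequality and the triangle inequality,
\[
\int_0^TC(\dot Y^\theta)\,dt\le\int_0^TQ(u)\,dt+\int_0^TP(dZ).
\]
Finally $Y^\theta\to Y$ in $L^2$ as $\theta\to0$.
\end{proof}

\end{document}
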